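\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\AD}{A_{\rm D}}
\newcommand{\AN}{A_{\rm N}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Resolvent power differences on Lipschitz domains]{Sharp singular value estimates and Weyl asymptotics for resolvent power differences on Lipschitz domains}
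\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-adjoint second order elliptic operators with bounded measurable coefficients are considered on a Lipschitz domain $\Omega\subset\R^n$ with compact boundary. For every real $m>0$ the singular values of the difference of the $m$th powers of the resolvents of two non-local Robin realizations are shown to be $O(k^{-(2m+1)/(n-1)})$. This order is attained by every pair of distinct local Robin conditions. If the coefficients have boundary values almost everywhere, the positive and the negative eigenvalues obey explicit Weyl laws; without this hypothesis the Weyl law can fail. Corresponding results for the Dirichlet operator and trace formulae are also proved.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded or exterior domain and let $\mathcal L=-\operatorname{div}a\nabla+V$ be a uniformly elliptic symmetric differential expression on $\Omega$. We write $\AD$ and $\AN$ for its Dirichlet and Neumann realizations in $L^2(\Omega)$, and $A_{[B]}$ for the realization with the Robin condition $a\nabla u\cdot\nu=Bu|_\dO$. The parameter $B$ is a real function on $\dO$ or, more generally, a symmetric operator.

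The singular values $s_k$ of resolvent differences of such operators have been studied since M.\,Sh.~Birman's paper \cite{B62}. For smooth data one has
\begin{equation}\label{i1}
s_k\bigl((A_{[B]}-\lambda)^{-m}-(\AD-\lambda)^{-m}\bigr)=O\bigl(k^{-\frac{2m}{n-1}}\bigr),
\end{equation}
and asymptotic formulae are available; see \cite{BS80,G84}. Two Robin realizations are closer to each other. This was found for $m=1$ in \cite{BLLLP}. J.~Behrndt, M.~Langer and V.~Lotoreichik \cite[Theorem~3.7]{BLL} then proved that
\begin{equation}\label{i2}
s_k\bigl((A_{[B_1]}-\lambda)^{-m}-(A_{[B_2]}-\lambda)^{-m}\bigr)=O\bigl(k^{-\frac{2m+1+t}{n-1}}\bigr)
\end{equation}
if $m\in\mathbb N$, the boundary and the coefficients are $C^\infty$, and $B_1,B_2$ are bounded in $L^2(\dO)$ with $s_k(B_1-B_2)=O(k^{-t/(n-1)})$, $t\ge0$. They also obtained trace formulae. Their proof uses elliptic regularity of an order that grows with $m$.

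For $m=1$, G.~Grubb established asymptotics in \eqref{i2} for piecewise H\"older Robin coefficients \cite{G11a}, and in \eqref{i1} for $a\in W^{1,q}$, $q>n$, on domains of class $C^{3/2+\eps}$ \cite{G14}. The upper bound \eqref{i1} with $m=1$ is known on Lipschitz domains; see \cite[Remark~3.3]{G11b}. The work closest to ours is that of G.~Rozenblum \cite{R26}. He admits unbounded Robin coefficients and singular measures, considers powers of resolvents as well, and obtains separate asymptotics for positive and negative eigenvalues. The coefficients of $\mathcal L$ are smooth in \cite{R26}, and less regular coefficients and boundaries are explicitly left for later work. On Lipschitz domains a Weyl law is known for the related Steklov problem \cite{R23}.

The aim of this paper is to show that \eqref{i1} and \eqref{i2} do not depend on elliptic regularity, and to determine their sharp form. We assume only that $\dO$ is Lipschitz, that $a$ and $V$ are bounded and measurable, and that $m>0$ is real. Under these assumptions both estimates and the trace formulae hold (Theorems~\ref{upper} and~\ref{trace}). Both estimates are optimal for every domain and every $\mathcal L$ (Theorem~\ref{lower}). In particular, for any two distinct Robin coefficients $\beta_1,\beta_2\in L^{n-1}(\dO)$ (in $L\log L$ if $n=2$),
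\[
s_k\bigl((A_{[\beta_1]}-\lambda)^{-m}-(A_{[\beta_2]}-\lambda)^{-m}\bigr)\asymp k^{-\frac{2m+1}{n-1}},
\]
so this difference is of trace class if and only if $m>\frac n2-1$. If $a$ has boundary values almost everywhere, we prove Weyl laws (Theorem~\ref{weyl}). For $\mathcal L=-\Delta+V$ the law for the singular values reads
\[
\lim_{k\to\infty}k\,s_k^{\,p}=\frac{\omega_{n-1}}{(2\pi)^{n-1}}\tr|H_{m,1}|^p\int_\dO|\beta_1-\beta_2|^p\,d\sigma,\qquad p=\frac{n-1}{2m+1}.
\]
Here $\omega_{n-1}$ is the volume of the unit ball in $\R^{n-1}$ and $H_{m,1}$ is an explicit Hankel operator on the half-line. For general measurable $a$ the limit need not exist (Theorem~\ref{fail}).

Instead of smoothness we use the fact that, at energies of order $h^{-2}$, two realizations differ essentially only in a boundary layer of width $h$. Several of the tools are classical: exponential weights \cite{A82,CT73}, double operator integrals \cite{BS03}, and the perturbation method of Birman and Solomyak for spectral asymptotics. Comparison with tangent half-spaces at almost every boundary point was used for the heat trace in \cite{Br93}.

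Section~2 contains the localization estimates, which are valid also for fractal boundaries. In Section~3 we introduce the Robin realizations and prove, in this order, the upper bounds and trace formulae, the lower bounds, and the asymptotics.

\section{Schatten--von Neumann ideals and localization near the boundary}

After fixing notation for singular values, we reduce estimates for functions of two realizations to a uniform estimate for their resolvents.

\subsection{Singular values and weak Schatten--von Neumann ideals}

For a bounded operator $K$ between Hilbert spaces, $s_k(K)$ is its distance from the operators of rank less than $k$. We denote by $N(s,K)$ the number of $k$ with $s_k(K)>s$. For compact self-adjoint $K$, $N_\pm(s,K)$ is the number of eigenvalues of $\pm K$ greater than $s$. Fix $d>0$ and put
\[
\|K\|_{(r)}=\sup_k k^{r/d}s_k(K),\qquad \fA_r=\{K:\|K\|_{(r)}<\infty\},\qquad r\ge0.
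\]
Thus $\fA_r=\mathfrak S_{d/r,\infty}$ for $r>0$, and $\fA_0$ consists of all bounded operators. The Ky Fan inequalities \cite[Chapter~II]{GK} give
\begin{gather}
\|K_1K_2\|_{(r_1+r_2)}\le C\|K_1\|_{(r_1)}\|K_2\|_{(r_2)},\notag\\
\Bigl\|\sum_{i\ge1}K_i\Bigr\|_{(r)}\le\sum_{i\ge1}(2i^2)^{r/d}\|K_i\|_{(r)},\label{series}\\
N_\pm(s+s',K+K')\le N_\pm(s,K)+N(s',K').\label{kyfan}
\end{gather}
For \eqref{series} use $s_k(\sum K_i)\le\sum s_{k_i}(K_i)$ with $k_i=\lceil k/(2i^2)\rceil$.

\begin{lem}\label{dyadic}
Let $r\ge0$ and $\theta>0$. If $\|K_i\|_{(r+\kappa)}\le2^{i(\kappa-\theta)}$ for all $i\ge0$ and $\kappa\in\{0,\theta+1\}$, then $\|\sum_{i\ge0}K_i\|_{(r+\theta)}\le C(r,\theta,d)$.
\end{lem}

\begin{proof}
Given $k$, let $2^j\le k^{1/d}<2^{j+1}$. Apply \eqref{series}, enumerating the terms in both sums starting from the index nearest to $j$. This gives
\[
\Bigl\|\sum_{i\le j}K_i\Bigr\|_{(r+\theta+1)}\le C2^j,\qquad\Bigl\|\sum_{i>j}K_i\Bigr\|_{(r)}\le C2^{-j\theta}.
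\]
Hence $s_{2k-1}(\sum K_i)\le Ck^{-(r+\theta)/d}$.
\end{proof}

Let $0\le S_1,S_2\le I$ be self-adjoint and $\Psi\in C^\infty([0,1]^2)$. Extend $\Psi$ to a smooth periodic function $\sum c_{jl}e^{i(jx+ly)}$ and set
\[
\mathcal T_\Psi K=\sum_{j,l}c_{jl}e^{ijS_1}Ke^{ilS_2}.
\]
This is a double operator integral; it is independent of the extension and multiplicative in $\Psi$, see \cite{BS03}. For $\phi\in C^\infty[0,1]$ with divided difference $\phi^{[1]}(x,y)=(\phi(x)-\phi(y))/(x-y)$ we therefore have, using \eqref{series},
\begin{equation}\label{doi}
\phi(S_1)-\phi(S_2)=\mathcal T_{\phi^{[1]}}(S_1-S_2),\qquad\|\mathcal T_\Psi K\|_{(r)}\le C\|\Psi\|_{C^{l_0}}\|K\|_{(r)}.
\end{equation}
Here and below $l_0$ is a sufficiently large integer depending only on the exponents involved.

\subsection{Admissible realizations and weighted estimates}

In the rest of this section $\Omega\subset\R^n$ is an open set with compact boundary such that
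\begin{itemize}
\item[(a)] there is a bounded extension operator $H^1(\Omega)\to H^1(\R^n)$;
\item[(b)] for $0<h\le1$, $\dO$ can be covered by $Ch^{-d}$ balls of radius $h$.
\end{itemize}
Let $a\in L^\infty(\Omega;\R^{n\times n})$ be symmetric and uniformly positive definite, and let $V\in L^\infty(\Omega)$ be real. Set
\[
\fa[u,v]=\int_\Omega\bigl(a\nabla u\cdot\overline{\nabla v}+Vu\overline v\bigr)dx,\qquad u,v\in H^1(\Omega).
\]
The operators $\AN$ and $\AD$ correspond to $\fa$ on $H^1(\Omega)$ and on $H^1_0(\Omega)$.

\begin{dfn}
A self-adjoint operator $A$ with closed form $\ft$ is \emph{admissible} if $H^1_0(\Omega)\subset\dom\ft\subset H^1(\Omega)$, if $\ft[u,v]=\fa[u,v]$ for all $u\in\dom\ft$ and $v\in H^1_0(\Omega)$, and if for some $c_0>0$
\begin{equation}\label{coercive}
\ft[u]\ge c_0\|\nabla u\|^2+\|u\|^2,\qquad u\in\dom\ft.
\end{equation}
\end{dfn}

After adding a constant to $V$ we may assume that $\AN$ and $\AD$ are admissible. The constants in this section depend on admissible operators only through $\Omega$, $\|a\|_\infty$ and $c_0$. For $0<h\le1$, $\mu\ge1$ and a compact set $S$ we write
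\begin{gather*}
R_h(\mu)=(\mu+h^2A)^{-1},\qquad R_h=R_h(1),\qquad\|u\|_{1,h}^2=\|u\|^2+h^2\|\nabla u\|^2,\\
\mathcal N_h(\mu)=\{v\in H^1(\Omega):\mu(v,w)+h^2\fa[v,w]=0\text{ for all }w\in H^1_0(\Omega)\},\\
\varrho_S(x)=(h^{-1}\dist(x,S)-1)_+,\qquad\varrho=\varrho_\dO,\qquad\delta_0=\tfrac12\|a\|_\infty^{-1/2}.
\end{gather*}

\begin{lem}\label{weights}
Let $A$ be admissible and let $\varphi$ be a real Lipschitz function of one sign with $h|\nabla\varphi|\le\delta_0$.
\begin{itemize}
\item[(i)] If $\varphi$ vanishes near $\dO$, or if $A\in\{\AD,\AN\}$, then
$\|e^\varphi R_h(\mu)u\|_{1,h}\le C\|e^\varphi u\|$.
\item[(ii)] If $\varphi$ vanishes near $\dO$, then $\|e^\varphi v\|\le2\|v\|$ for $v\in\mathcal N_h(\mu)$.
\end{itemize}
\end{lem}

\begin{proof}
By truncation we may assume that $\varphi$ is bounded. For real bounded Lipschitz functions $\zeta$,
\begin{equation}\label{ims}
\operatorname{Re}\fa[v,\zeta^2v]=\fa[\zeta v]-\int_\Omega(a\nabla\zeta\cdot\nabla\zeta)|v|^2dx.
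\end{equation}

(i) If $\varphi$ vanishes near $\dO$, multiplication by $e^\varphi$ changes a function only by an element of $H^1_0(\Omega)$, which does not affect $\ft-\fa$. So in both cases \eqref{ims} holds for $\ft$ and $\zeta=e^\varphi$. Testing the equation for $v=R_h(\mu)u$ with $e^{2\varphi}v$ gives
\[
(\mu-\tfrac14)\|e^\varphi v\|^2+h^2\ft[e^\varphi v]\le\|e^\varphi u\|\,\|e^\varphi v\|,
\]
and \eqref{coercive} yields the claim.

(ii) Test with $\zeta^2v\in H^1_0(\Omega)$, where $\zeta=e^\varphi-1$. Since $\fa[\zeta v]\ge0$, \eqref{ims} gives $\|(e^\varphi-1)v\|\le\frac12\|e^\varphi v\|$.
\end{proof}

The next lemma replaces the Sobolev embeddings of high order used in the smooth theory.

\begin{lem}\label{cover}
Let $S$ be covered by $N_S$ balls of radius $h$, and let $\delta>0$ and $L\in\mathbb N$. Assume that $G:L^2(\Omega)\to H^1(\Omega)$ satisfies
\[
\|e^{-\theta\varrho_S}Gu\|_{1,h}\le C_1\|e^{-\theta\varrho_S}u\|,\qquad0\le\theta\le\delta.
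\]
Then, in $L^2(\Omega)$, $s_k(e^{-\delta\varrho_S}G^L)\le C(N_S/k)^{L/(2n)}$ with $C=C(\Omega,C_1,\delta,L)$.
\end{lem}

\begin{proof}
Let $w=e^{-\delta\varrho_S/L}$ and $T\ge1$. At most $CN_ST^{2n}$ cubes of a grid of mesh $h/T$ meet $\{\varrho_S\le T\}$. If the extension of $u\in H^1(\Omega)$ has mean zero on each of these cubes, Poincar\'e's inequality bounds the $L^2$-norm of $u$ on $\{\varrho_S\le T\}$ by $ChT^{-1}\|u\|_{H^1}\le CT^{-1}\|u\|_{1,h}$. Outside this set $w\le C/T$. Hence $\|wu\|\le CT^{-1}\|u\|_{1,h}$ on a subspace of codimension at most $CN_ST^{2n}$. Therefore $w$, as an operator from $(H^1,\|\cdot\|_{1,h})$ to $L^2$, satisfies $s_k(w)\le C(N_S/k)^{1/(2n)}$.

By assumption $w^iG=G_iw^i$ for $0\le i<L$, where $G_i:L^2\to(H^1,\|\cdot\|_{1,h})$ has norm at most $C_1$. Now use $w^LG^L=(wG_{L-1})\cdots(wG_0)$.
\end{proof}

Let $P_h$ be the orthogonal projection in $L^2(\Omega)$ onto the closure of $\mathcal N_h(1)$. By Lemma~\ref{weights}\,(ii), $\|e^{\delta_0\varrho}P_h\|\le2$. We write $P_hR_h^L=(e^{\delta_0\varrho}P_h)^*e^{-\delta_0\varrho}R_h^L$ and apply Lemmas~\ref{weights}\,(i) and~\ref{cover} with $S=\dO$. This gives $s_k(P_hR_h^L)\le C\min\{1,(kh^d)^{-L/(2n)}\}$, and so
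\begin{equation}\label{key}
\|P_hR_h^L\|_{(\kappa)}\le Ch^{-\kappa},\qquad0\le\kappa\le\frac{Ld}{2n}.
\end{equation}

\subsection{Functions of two admissible realizations}

Let $A_1,A_2$ be admissible and put $W_h=R_{1,h}-R_{2,h}$. The range of $W_h$ lies in $\mathcal N_h(1)$, so
\begin{equation}\label{PW}
W_h=P_hW_h=W_hP_h.
\end{equation}
Fix $\chi\in C_0^\infty(\frac14,4)$ such that the functions $\chi_i(x)=\chi(4^{-i}x)$, $i\in\mathbb Z$, sum to $1$ on $(0,\infty)$. For smooth $f$ set
\[
|f|_m=\max_{l\le l_0}\sup_{x\ge1/4}x^{m+l}|f^{(l)}(x)|.
\]

\begin{prop}\label{abstract}
Let $r\ge0$ and $\Theta=\sup_{0<h\le1}\|W_h\|_{(r)}$.
\begin{itemize}
\item[(i)] For $g\in C_0^\infty(\frac14,4)$, $\kappa\ge0$ and $0<h\le1$,
\[
\|g(h^2A_1)-g(h^2A_2)\|_{(r+\kappa)}\le C\Theta\|g\|_{C^{l_0}}h^{-\kappa}.
\]
\item[(ii)] For $m>0$, $\ \|f(A_1)-f(A_2)\|_{(2m+r)}\le C\Theta|f|_m$.
\end{itemize}
\end{prop}

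\begin{proof}
(i) Choose $L\ge1$ with $L\ge2n\kappa/d$. We have $g(h^2A_j)=\phi(R_{j,h})$, where $\phi(x)=g(1/x-1)$ vanishes on $[0,\frac15]$. Hence $\Psi=\phi^{[1]}(x,y)/(x^L+y^L)$ is smooth on $[0,1]^2$. By \eqref{doi} and \eqref{PW},
\[
g(h^2A_1)-g(h^2A_2)=\mathcal T_\Psi\bigl(R_{1,h}^LP_hW_h+W_hP_hR_{2,h}^L\bigr).
\]
It remains to apply \eqref{key}.

(ii) Since $A_j\ge1$, we have $f(A_j)=\sum_{i\ge0}(f\chi_i)(A_j)$. Moreover $(f\chi_i)(x)=4^{-im}g_i(4^{-i}x)$ with $g_i\in C_0^\infty(\frac14,4)$ and $\|g_i\|_{C^{l_0}}\le C|f|_m$. Use (i) with $h=2^{-i}$ and Lemma~\ref{dyadic} with $\theta=2m$.
\end{proof}

\section{Elliptic operators on Lipschitz domains with compact boundaries}

From now on $\Omega$ is a Lipschitz domain with compact boundary, so that the results of Section~2 hold with $d=n-1$. The coefficients $a$ and $V$ remain merely bounded and measurable.

\subsection{Self-adjoint realizations with non-local Robin boundary conditions}

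Let $\sigma$ be the surface measure, $\nu$ the outer unit normal, and $\tau:H^1(\Omega)\to H^{1/2}$ the trace, where $H^{\pm1/2}=H^{\pm1/2}(\dO)$. Adjoints on the boundary refer to the duality $\langle\cdot,\cdot\rangle$ of these spaces. We use the standard inequality
\begin{equation}\label{traceineq}
\|\tau u\|_{L^2(\dO)}^2\le C\|u\|\,\|u\|_{H^1}\le Ch^{-1}\|u\|_{1,h}^2.
\end{equation}

A \emph{Robin parameter} is a compact symmetric operator $B:H^{1/2}\to H^{-1/2}$. Such an operator is a norm limit of operators that are bounded in $L^2(\dO)$. Hence, for every $\eta>0$,
\begin{equation}\label{small}
|\langle B\tau u,\tau v\rangle|\le\eta\|u\|_{H^1}\|v\|_{H^1}+C_\eta\|\tau u\|_{L^2(\dO)}\|\tau v\|_{L^2(\dO)}.
\end{equation}
The form $\fa[u]-\langle B\tau u,\tau u\rangle$ on $H^1(\Omega)$ therefore defines a self-adjoint operator $A_{[B]}$; cf.\ \cite{GM}. It becomes admissible after a constant is added to $V$. In the smooth case, with $B$ bounded in $L^2(\dO)$, it is the operator of \cite{BLL}, by Green's identity.

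There are two main classes of examples. First, the embedding $H^{1/2}\to L^2(\dO)$ belongs to $\fA_{1/2}$. So a self-adjoint $B\in\fA_t(L^2(\dO))$, $t\ge0$, is a Robin parameter in $\fA_{1+t}(H^{1/2},H^{-1/2})$. Second, let $\cX$ be the real space $L^{n-1}(\dO)$ if $n\ge3$, and $L\log L(\dO)$ if $n=2$. Multiplication by $\beta\in\cX$ satisfies
\begin{equation}\label{cwikel}
\|\beta:H^{1/2}\to H^{-1/2}\|_{(1)}\le C\|\beta\|_\cX.
\end{equation}
In bi-Lipschitz charts this is Cwikel's estimate \cite{C77} for $n\ge3$, and the Solomyak-type estimate on the circle \cite{SZ} for $n=2$. For $n\ge3$ the exponent $n-1$ cannot be lowered, because the form is not semibounded if $\beta=|x-y|^{-\kappa}$ with $y\in\dO$ and $\kappa>1$.

We treat two kinds of pairs simultaneously:
\begin{itemize}
\item[(R)] $A_1=A_{[B_1]}$ and $A_2=A_{[B_2]}$, where $B_1,B_2$ are Robin parameters and $B_1-B_2\in\fA_r(H^{1/2},H^{-1/2})$ for some $r\ge0$;
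\item[(D)] $A_1=A_{[B_1]}$ with a Robin parameter $B_1$, $A_2=\AD$, and $r=0$.
\end{itemize}
For $m>0$ and $\lambda\in\rho(A_1)\cap\rho(A_2)$ we put, using the principal branch of the power,
\[
D_m(\lambda)=(A_1-\lambda)^{-m}-(A_2-\lambda)^{-m},\qquad\alpha=2m+r,\qquad p=\frac{n-1}{\alpha}.
\]
In all proofs we shift $V$ and $\lambda$ so that the realizations involved are admissible.

\subsection{Operator ideal properties and traces}

The first theorem contains \eqref{i1}, with $r=0$, and \eqref{i2}, with $r=1+t$.

\begin{thm}\label{upper}
Let $A_1,A_2$ be as in {\rm(R)} or {\rm(D)} and let $m>0$. If $f\in C^\infty(\R)$ and $f^{(l)}(x)=O(x^{-m-l})$ as $x\to+\infty$ for all $l\ge0$, then
\[
f(A_1)-f(A_2)\in\mathfrak S_{\frac{n-1}{2m+r},\infty}.
\]
In particular, $D_m(\lambda)$ belongs to this ideal for all $\lambda\in\rho(A_1)\cap\rho(A_2)$.
\end{thm}

\begin{proof}
In case (D), $\|W_h\|\le1$. In case (R),
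\begin{equation}\label{Wh}
W_h=h^2(\tau R_{1,h})^*(B_1-B_2)\,\tau R_{2,h},
\end{equation}
and $h\tau R_{j,h}:L^2(\Omega)\to H^{1/2}$ is uniformly bounded by \eqref{coercive}. Thus $\Theta\le C\|B_1-B_2\|_{(r)}$, and Proposition~\ref{abstract}\,(ii) applies. On the spectra of $A_1$ and $A_2$ the function $(x-\lambda)^{-m}$ coincides with a function $f$ as in the statement.
\end{proof}

Applying the theorem to $(x-\lambda)^{-m}-x^{-m}$, with $m+1$ in place of $m$, we get
\begin{equation}\label{lambda}
D_m(\lambda)-D\in\fA_{\alpha+2},\qquad\text{where }D=A_1^{-m}-A_2^{-m}.
\end{equation}

For $\lambda\in\rho(\AN)$ regard $\AN-\lambda$ as an isomorphism $H^1(\Omega)\to H^1(\Omega)^*$. Define the Poisson operator and the Neumann-to-Dirichlet map by
\[
\gamma(\lambda)=(\AN-\lambda)^{-1}\tau^*:H^{-1/2}\to L^2(\Omega),\qquad M(\lambda)=\tau\gamma(\lambda):H^{-1/2}\to H^{1/2}.
\]
Then $\gamma(\bar\lambda)^*=\tau(\AN-\lambda)^{-1}$ and $M'(\lambda)=\gamma(\bar\lambda)^*\gamma(\lambda)$. The proof of the next theorem follows \cite{BLL}; the new ingredient is \eqref{gamma}.

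\begin{thm}\label{trace}
Let $m\in\mathbb N$, $2m+r>n-1$ and $\lambda\in\rho(A_1)\cap\rho(A_2)\cap\rho(\AN)$. Then
\[
\tr D_m(\lambda)=\frac1{(m-1)!}\tr\Bigl(\frac{d^{m-1}}{d\lambda^{m-1}}\bigl(U(\lambda)M'(\lambda)\bigr)\Bigr),
\]
with the trace on the right taken in $H^{-1/2}$. Here $U=(I-B_1M)^{-1}(B_1-B_2)(I-MB_2)^{-1}$ in case {\rm(R)}, and $U=(I-B_1M)^{-1}M^{-1}$ in case {\rm(D)}.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{gamma}
\tau(\AN-\lambda)^{-k-1}\in\fA_{2k+1}\bigl(L^2(\Omega),H^{1/2}\bigr),\qquad k\ge0.
\end{equation}
By \eqref{PW} for the pair $\AN,\AD$ we have $\tau R_{{\rm N},h}=\tau R_{{\rm N},h}P_h$. For $h=2^{-i}$ the spectral theorem therefore gives
\[
\tau(\AN-\lambda)^{-k-1}\chi_i(\AN)=(\tau R_{{\rm N},h})(P_hR_{{\rm N},h}^L)F_i,\qquad\|F_i\|\le Ch^{2k+2}.
\]
By \eqref{key}, for large $L$ this operator has $\|\cdot\|_{(\kappa)}\le Ch^{2k+1-\kappa}$. Lemma~\ref{dyadic} yields \eqref{gamma}.

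The operators $I-B_jM$ and $I-MB_j$ are invertible because $\AN-\lambda-\tau^*B_j\tau$ is. In case (D), $M$ is invertible because the Dirichlet problem is uniquely solvable. The resolvent identity gives
\[
\tau(A_{[B_j]}-\lambda)^{-1}=(I-M(\lambda)B_j)^{-1}\gamma(\bar\lambda)^*,
\]
and taking traces on $\dO$ shows that $(\AN-\lambda)^{-1}-(\AD-\lambda)^{-1}=\gamma(\lambda)M(\lambda)^{-1}\gamma(\bar\lambda)^*$. In both cases we obtain Krein's formula $D_1(\lambda)=\gamma(\lambda)U(\lambda)\gamma(\bar\lambda)^*$.

Say that a holomorphic function has order $\theta$ if its $k$th derivative lies in $\fA_{\theta+2k}$ for all $k\ge0$. Orders add under products, and the inverse of an invertible function of order $0$ has order $0$. By \eqref{gamma}, $\gamma(\lambda)$ and $\gamma(\bar\lambda)^*$ have order $1$. So $M$ has order $0$ and $U$ has order $r$. Now differentiate Krein's formula $m-1$ times. Each term of the Leibniz expansion, and each cyclic permutation of it, lies in $\fA_{2m+r}\subset\mathfrak S_1$. Moving the first factor to the end under the trace proves the formula.
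\end{proof}

\subsection{Lower bounds}

Let $\Lambda$ be the positive self-adjoint operator in $L^2(\dO)$ with form $\|\cdot\|^2_{H^{1/2}}$. Then $\Lambda^{-t}\in\fA_t(L^2(\dO))$ for $t\ge0$. Item (iii) below thus shows that \eqref{i2} is optimal for every $t$.

\begin{thm}\label{lower}
Assume one of the following:
\begin{itemize}
\item[(i)] case {\rm(D)};
\item[(ii)] case {\rm(R)} with $B_1-B_2=b\in\cX\setminus\{0\}$ and $r=1$;
\item[(iii)] case {\rm(R)} with $B_1-B_2=\Lambda^{-t}$, $t\ge0$, and $r=1+t$.
\end{itemize}
Then $s_k(D_m(\lambda))\asymp k^{-(2m+r)/(n-1)}$ as $k\to\infty$, for all $m>0$ and $\lambda\in\rho(A_1)\cap\rho(A_2)$.
\end{thm}

\begin{proof}
By Theorem~\ref{upper} and \eqref{lambda} it suffices to bound $s_k(D)$ from below.

\emph{Step 1.} We show that, for some $c>0$ and all small $h$,
\begin{equation}\label{Wlower}
N(ch^r,W_h)\ge ch^{-d}.
\end{equation}
Fix $\phi\in C_0^\infty(B(0,1))$ with $0\le\phi\le1$ and $\phi=1$ on $B(0,\frac12)$. For small $l$, a set $E\subset\dO$ of positive measure contains $c_El^{-d}$ points $y$ at mutual distance at least $2l$. Let $F$ be the span of the corresponding functions $\phi_y=\phi((\cdot-y)/l)|_\Omega$. Their supports are disjoint, so
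\[
\|u\|_{H^1}\le Cl^{-1}\|u\|,\qquad\|\tau u\|^2_{L^2(\dO)}\asymp l^{-1}\|u\|^2,\qquad u\in F.
\]

In case (i) take $E=\dO$ and $l=h$. For $v\in F$ and $0<\eta<1$ let $u$ be the product of $v$ and the indicator of $\{\dist(\cdot,\dO)<\eta h\}$. Then $(u,v)=\|u\|^2\ge c\eta\|v\|^2$, whence
\[
(R_{1,h}u,u)\ge\frac{|(u,v)|^2}{\|v\|^2+h^2\ft_1[v]}\ge c\eta\|u\|^2.
\]
Hardy's inequality gives $|(u,w)|\le C\eta h\|u\|\,\|\nabla w\|$ for $w\in H^1_0(\Omega)$, so $(R_{2,h}u,u)\le C\eta^2\|u\|^2$. A small fixed $\eta$ yields \eqref{Wlower}.

In cases (ii) and (iii) let $B=B_1-B_2$. We can arrange that, for one choice of sign,
\begin{equation}\label{positive}
\pm\langle B\tau u,\tau u\rangle\ge c\,l^{r-2}\|u\|^2,\qquad u\in F.
\end{equation}
In (ii), Lebesgue's differentiation theorem provides a set $E$ of positive measure such that $\pm\int b\phi_y^2\,d\sigma\ge cl^d$ for all $y\in E$ and all $l$ below a fixed bound. In (iii), take $E=\dO$ and apply Jensen's inequality, using $\|\tau u\|_{H^{1/2}}^2\le Cl^{-1}\|\tau u\|^2_{L^2(\dO)}$.

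For each $\eta>0$ and small $l$ we can write $B=B'+B''+B'''$ with
\[
\operatorname{rank}B'\le\eta l^{-d},\qquad\|B''\|_{H^{1/2}\to H^{-1/2}}\le\eta l^r,\qquad\|B'''\|_{L^2\to L^2}\le C_\eta l^{r-1}.
\]
In (ii) take for $B'''$ a truncation of $b$ and apply \eqref{cwikel} to the remainder. In (iii) use the spectral decomposition of $\Lambda^{-t}$, with $B''=0$.

Now let $h=l/T$ with $T\ge1$, and $v_j=R_{j,h}u$ for $u\in F$. The spectral theorem gives $\|v_j\|_{H^1}\le Cl^{-1}\|u\|$ and $\|u-v_j\|\le CT^{-1}\|u\|$. By \eqref{traceineq},
\[
\|\tau(u-v_j)\|^2_{L^2(\dO)}\le CT^{-1}l^{-1}\|u\|^2.
\]
The conditions $B'\tau u=B'\tau v_2=0$ define a subspace of $F$ of codimension at most $2\eta l^{-d}$. On it, \eqref{Wh} gives
\[
\bigl|h^{-2}(W_hu,u)-\langle B\tau u,\tau u\rangle\bigr|\le C(\eta+C_\eta T^{-1/2})\,l^{r-2}\|u\|^2.
\]
Fix $\eta$ small and then $T$ large. With \eqref{positive} this proves \eqref{Wlower}.

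\emph{Step 2.} We pass from $W_h$ to $D$. Let $h$ be a small power of $\frac12$. By \eqref{Wlower} there are integers $k\asymp h^{-d}$ with $s_{3k}(W_h)\ge3c_1k^{-r/d}$, where $c_1>0$ is fixed. Put $g(x)=(1+x)^{-1}$ and
\[
g_j=g-\sum_{i>j}g\chi_i-\sum_{i<-j}(g-1)\chi_i.
\]
The term with index $i$ has the form $4^{-|i|}\tilde g_i(4^{-i}x)$, with $\tilde g_i\in C_0^\infty(\frac14,4)$ bounded in $C^{l_0}$. It vanishes at $h^2A_1$ and $h^2A_2$ if $2^{-i}h>1$. Proposition~\ref{abstract}\,(i) with $\kappa=0$ and \eqref{series} give
\[
\|W_h-(g_j(h^2A_1)-g_j(h^2A_2))\|_{(r)}\le C4^{-j}.
\]
Fix $j$ so that the right-hand side is at most $c_1$.

Since $g_j$ is constant near $0$ and near $\infty$, there is $\phi_0\in C^\infty[0,1]$ with $g_j(h^2A_i)=\phi_0(S_i)$, where $S_i=(I+(h^2A_i)^{-m})^{-1}$, $i=1,2$. Note that $S_1-S_2=-h^{-2m}S_1DS_2$. For a polynomial $P$, \eqref{doi} and $D\in\fA_\alpha$ give
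\[
s_k\bigl((\phi_0-P)(S_1)-(\phi_0-P)(S_2)\bigr)\le C\|\phi_0-P\|_{C^{l_0+1}}h^{-2m}k^{-\alpha/d}.
\]
For a suitable fixed $P$ this is at most $c_1k^{-r/d}$. Consequently $s_k(P(S_1)-P(S_2))\ge c_1k^{-r/d}$. But $P(S_1)-P(S_2)$ is a linear combination of a fixed number $N_0$ of operators $S_1^i(S_1-S_2)S_2^{i'}$. Hence
\[
s_{\lceil k/N_0\rceil}(D)\ge ch^{2m}k^{-r/d}\ge c'k^{-\alpha/d}.
\]
Successive values of $k$ are comparable, so monotonicity of the singular values completes the proof.
\end{proof}

\begin{rem}
On rougher domains the exponent changes. The von Koch snowflake satisfies (a) by \cite{J81}, and (b) with $d=\log4/\log3$. Proposition~\ref{abstract} gives $\AN^{-m}-\AD^{-m}\in\fA_{2m}$. Step~1\,(i) applies with $\|u\|^2\ge c\eta^{2-d}\|v\|^2$, by self-similarity, and with Hardy's inequality for simply connected planar domains \cite{An86}. Step~2 is unchanged. Thus $s_k(\AN^{-m}-\AD^{-m})\asymp k^{-2m/d}$ on the snowflake.
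\end{rem}

\subsection{Weyl asymptotics}

In this subsection we are either in case (D), or in case (R) with $B_1-B_2=b\in\cX$ and $r=1$. For $m,\mu>0$ let $H_{m,r}(\mu)$ be the operator in $L^2(0,\infty)$ with kernel $k_{m,r}(\mu;s+t)$, where
\[
k_{m,0}(\mu;x)=\frac1{\sqrt\pi\,\Gamma(m)}\int_0^\infty u^{m-\frac32}e^{-\mu u-\frac{x^2}{4u}}du,\qquad k_{m,1}(\mu;x)=\int_x^\infty k_{m,0}(\mu;t)\,dt.
\]
Set $H_{m,r}=H_{m,r}(1)$. One has $k_{1,r}(\mu;x)=\mu^{-(1+r)/2}e^{-\sqrt\mu x}$ and $\partial_\mu k_{m,r}=-mk_{m+1,r}$. So for integer $m$ the kernel is a polynomial times an exponential, and $H_{m,r}$ has finite rank. For example, the only non-zero eigenvalue of $H_{1,r}$ is $\frac12$. By scaling, $H_{m,r}(\mu)$ is unitarily equivalent to $\mu^{-m-r/2}H_{m,r}$. For an integer $\ell>m$, Fubini's theorem gives
\begin{equation}\label{subord}
H_{m,r}(1+q)=\frac{\Gamma(\ell)}{\Gamma(m)\Gamma(\ell-m)}\int_1^\infty(\mu-1)^{\ell-m-1}H_{\ell,r}(\mu+q)\,d\mu,\qquad q\ge0.
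\end{equation}
The integral converges in norm, so $H_{m,r}$ is compact.

We say that $a$ has the \emph{boundary values} $a_0$ if, for $\sigma$-a.e.\ $y\in\dO$ and all $T>0$,
\begin{equation}\label{bv}
h^{-n}\int_{\Omega\cap B(y,Th)}|a(x)-a_0(y)|\,dx\to0\qquad\text{as }h\to0.
\end{equation}
This holds if $a$ is continuous at almost every boundary point. It also holds if $a$ is of bounded variation near $\dO$ \cite[Section~5.3]{EG}. Put $b_0=1$ in case (D) and $b_0=b\,(a_0\nu\cdot\nu)^{-1/2}$ in case (R), and let
\[
\cC_\pm=\frac{\omega_{n-1}}{(2\pi)^{n-1}}\int_\dO\tr\Bigl[\bigl(b_0(y)H_{m,r}\bigr)_\pm^{\,p}\Bigr]\Bigl(\frac{a_0\nu\cdot\nu}{\det a_0}\Bigr)^{1/2}d\sigma(y).
\]

\begin{thm}\label{weyl}
Assume that $a$ has boundary values $a_0$ and let $m>0$. Then $\cC_\pm<\infty$ and the following statements hold.
\begin{itemize}
\item[(i)] For real $\lambda$ below the spectra of $A_1$ and $A_2$,
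\[
\lim_{\eps\to0}\eps^pN_\pm(\eps,D_m(\lambda))=\cC_\pm.
\]
\item[(ii)] For all $\lambda\in\rho(A_1)\cap\rho(A_2)$, $\ \lim_{k\to\infty}k\,s_k(D_m(\lambda))^p=\cC_++\cC_-$.
\end{itemize}
\end{thm}

We first prove a version at a single scale. On $\dO\times\R^d$ define
\[
d\omega=(2\pi)^{-d}\Bigl(\frac{a_0\nu\cdot\nu}{\det a_0}\Bigr)^{1/2}d\sigma(y)\,d\xi,\qquad\cM_\pm(s)=\int N_\pm\bigl(s,b_0(y)H_{m,r}(1+|\xi|^2)\bigr)d\omega.
\]

\begin{prop}\label{semi}
In case {\rm(R)} assume that $b$ is bounded. Let $h\to0$ along a sequence for which \eqref{bv} holds, and put $X_h=h^{-r}(R_{1,h}^m-R_{2,h}^m)$. Then for $0<s'<s<s''$,
\[
\cM_\pm(s'')\le\liminf h^dN_\pm(s,X_h)\le\limsup h^dN_\pm(s,X_h)\le\cM_\pm(s').
\]
\end{prop}

\begin{proof}
\emph{Step 1. Reduction to local boundary conditions and integer powers.}
Fix an integer $\ell>m$ and let $X_h^\ell(\mu)=h^{-r}(R_{1,h}(\mu)^\ell-R_{2,h}(\mu)^\ell)$. Then $X_h$ is obtained from $X_h^\ell(\mu)$ by the integral in \eqref{subord}. We have $\|X_h^1(\mu)\|\le C/\mu$; in case (R) this follows from the analogue of \eqref{Wh} and \eqref{traceineq}. Moreover,
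\begin{equation}\label{telescope}
X_h^\ell(\mu)=\sum_{i=0}^{\ell-1}R_{1,h}(\mu)^iX_h^1(\mu)R_{2,h}(\mu)^{\ell-1-i}.
\end{equation}
So $\|X_h^\ell(\mu)\|\le C\mu^{-\ell}$ and $\|\partial_\mu X_h^\ell(\mu)\|\le C\mu^{-\ell-1}$, uniformly in $h$. The same bounds hold for $b_0H_{\ell,r}(\mu+|\xi|^2)$, uniformly in $(y,\xi)$. Given $\eta>0$, there are therefore finitely many $c_j\in\R$ and $\mu_j\ge1$ such that
\begin{gather*}
\Bigl\|X_h-\sum_jc_jX_h^\ell(\mu_j)\Bigr\|\le\eta,\qquad\|b_0(y)H_{m,r}(1+|\xi|^2)-Z(y,\xi)\|\le\eta,\\
\text{where}\quad Z(y,\xi)=b_0(y)\sum_jc_jH_{\ell,r}(\mu_j+|\xi|^2).
\end{gather*}

For a Robin parameter $B$, \eqref{small} and \eqref{traceineq} give
\[
h^2|\langle B\tau u,\tau v\rangle|\le o(1)\|u\|_{1,h}\|v\|_{1,h},\qquad h\to0.
\]
Hence $R_{[B],h}(\mu)-R_{{\rm N},h}(\mu)$ is $o(1)$ as an operator from $L^2$ to $(H^1,\|\cdot\|_{1,h})$. Define
\[
E_h(\mu)=\begin{cases}R_{{\rm N},h}(\mu)-R_{{\rm D},h}(\mu)&\text{in case (D)},\\ h\,(\tau R_{{\rm N},h}(\mu))^*\,b\,\tau R_{{\rm N},h}(\mu)&\text{in case (R)}.\end{cases}
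\]
In \eqref{telescope} we may replace $X_h^1$ by $E_h$, and every Robin resolvent by $R_{{\rm N},h}$, with an error $o(1)$ in norm. The resulting sum equals $\frac{(-1)^{\ell-1}}{(\ell-1)!}\partial_\mu^{\ell-1}E_h(\mu)$. Thus for small $h$
\[
\|X_h-Z_h\|\le2\eta,\qquad Z_h=\frac{(-1)^{\ell-1}}{(\ell-1)!}\sum_jc_j\,\partial_\mu^{\ell-1}E_h(\mu_j).
\]

It now suffices to prove, for every real polynomial $P$ divisible by $x^L$, $L=4n$, that
\begin{equation}\label{moments}
h^d\|P(Z_h)\|_{\rm HS}^2\to\int\|P(Z(y,\xi))\|^2_{\rm HS}\,d\omega<\infty,
\end{equation}
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. Indeed, $Z_h$ and $Z$ are self-adjoint and uniformly bounded. By polarization and the Weierstrass theorem, \eqref{moments} implies $h^d\tr\phi(Z_h)\to\int\tr\phi(Z)\,d\omega$ for all continuous $\phi$ vanishing near $0$. This gives the asserted inequalities for $Z_h$ and $Z$, and $\eta$ is arbitrary.

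\emph{Step 2. Localization.}
For $\varphi$ as in Lemma~\ref{weights}, not necessarily vanishing near $\dO$, we claim that
\begin{equation}\label{Zweights}
\|e^\varphi Z_hu\|_{1,h}\le C\|e^\varphi u\|,\qquad\|e^{\delta_0\varrho}Z_h\|\le C.
\end{equation}
The first bound holds for $R_{{\rm N},h}(\mu)$ and $R_{{\rm D},h}(\mu)$ by Lemma~\ref{weights}\,(i). In case (R) the function $g=E_h(\mu)u$ solves
\begin{equation}\label{Eeq}
\mu(g,w)+h^2\fa[g,w]=h\int_\dO b\,\tau R_{{\rm N},h}(\mu)u\;\overline{\tau w}\,d\sigma,\qquad w\in H^1(\Omega).
\end{equation}
Taking $w=e^{2\varphi}g$ and using \eqref{ims} and \eqref{traceineq} gives the first bound for $E_h(\mu)$, and hence for $Z_h$. The second bound follows from Lemma~\ref{weights}, since every product in $Z_h$ contains a factor $E_h(\mu_j)$, whose range lies in $\mathcal N_h(\mu_j)$.

Let $Y_h=P(Z_h)$. Writing $Z_h^L=(e^{\delta_0\varrho}Z_h)^*e^{-\delta_0\varrho}Z_h^{L-1}$, we obtain from Lemma~\ref{cover} that $s_k(Y_h)\le C(kh^d)^{-1}$. Take continuous functions $\zeta_0,\zeta_1,\dots,\zeta_{i_0}$ with $\sum\zeta_i^2=1$ such that $\zeta_0$ vanishes near $\dO$ and each other $\zeta_i$ has compact support in a cylindrical boundary chart. Then $\|Y_h\|^2_{\rm HS}=\sum\|\zeta_iY_h\|^2_{\rm HS}$. Since $\|\zeta_0Y_h\|\le Ce^{-c/h}$ by \eqref{Zweights}, the term with $i=0$ tends to zero.

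Let $\zeta=\zeta_i$ with $i\ge1$. In its chart $\Omega=\{x_n>\psi(x')\}$, where $\psi$ is Lipschitz on $\R^d$. Let $Q$ be the unit cube in $\R^d$, and put
\[
y=(y',\psi(y')),\qquad\zeta_{y,h}(x)=\zeta(x)1_Q\bigl((x'-y')/h\bigr).
\]
By Fubini's theorem,
\begin{equation}\label{average}
h^d\|\zeta Y_h\|_{\rm HS}^2=\int_{\R^d}\|\zeta_{y,h}Y_h\|_{\rm HS}^2\,dy'.
\end{equation}
For $x\in\Omega$ with $\zeta_{y,h}(x)\ne0$ we have $|x-y|\le C(h+\dist(x,\dO))$. Let $\varrho_y=\varrho_{\{y\}}$. For a small fixed $\delta>0$, \eqref{Zweights} and Lemma~\ref{cover} with $S=\{y\}$ give
\begin{equation}\label{tail}
\|e^{\delta\varrho_y}\zeta_{y,h}Y_h\|\le C,\qquad s_k(e^{-\delta\varrho_y}Y_h)\le Ck^{-2}.
\end{equation}
Splitting $\Omega$ into the sets where $e^{\delta\varrho_y}>k$ and where $e^{\delta\varrho_y}\le k$, we get
\begin{equation}\label{dominant}
s_k(\zeta_{y,h}Y_h)\le C/k\qquad\text{uniformly in $y'$ and $h$}.
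\end{equation}

\emph{Step 3. Blow-up.}
Let $\Phi(z)=(z',z_n+\psi(z'))$ and $J=(1+|\nabla\psi|^2)^{1/2}$. Fix $y'$ in the base of the chart such that \eqref{bv} holds at $y$ and $y'$ is a Lebesgue point of $\nabla\psi$ and, in case (R), of $bJ$. Almost every $y'$ has these properties. We extend functions and operators by zero to $\R^n$ and define the unitary operator
\[
(U_hu)(z)=h^{n/2}u\bigl(\Phi(y'+hz',hz_n)\bigr).
\]
On each fixed ball and for small $h$, this change of variables turns $\Omega$ into $\R^n_+$. It turns $h^2\fa$ into a form with potential $O(h^2)$ and with uniformly bounded leading coefficients, which converge locally in measure to the constant matrix
\[
\tilde a=(D\Phi)^{-1}a_0(y)(D\Phi)^{-\top},\qquad D\Phi=D\Phi(y',0).
\]
Note that $\det\tilde a=\det a_0$ and $\tilde a_{nn}=J^2\,a_0\nu\cdot\nu$.

Say that a bounded family of operators $G_h$ has the limit $G$ if $U_hu_h\rightharpoonup u$ implies $U_hG_hu_h\to Gu$, weakly in $L^2(\R^n)$ and strongly in $L^2_{\rm loc}$. Limits respect sums and products.

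The families $R_{{\rm N},h}(\mu)$ and $R_{{\rm D},h}(\mu)$ have as limits the Neumann and Dirichlet resolvents $R^0_{\rm N}(\mu)$ and $R^0_{\rm D}(\mu)$ of $-\operatorname{div}\tilde a\nabla$ on $\R^n_+$. Indeed, the rescaled solutions are bounded in $H^1$ on each half-ball, with a bound independent of the radius. Subsequences therefore converge weakly in $H^1$ and strongly in $L^2$ on half-balls to an element of $H^1(\R^n_+)$, which has zero trace in the Dirichlet case. We can pass to the limit in the weak equation with compactly supported smooth test functions, and the limit equation has a unique solution.

Thus $E_h(\mu)$ has the limit $E^0(\mu)=R^0_{\rm N}(\mu)-R^0_{\rm D}(\mu)$ in case (D). In case (R) the same argument applies to \eqref{Eeq}, whose rescaled right-hand side has the weight $(bJ)(y'+hz')$. It gives the limit
\[
E^0(\mu)=b(y)J(y')\,(\tau R^0_{\rm N}(\mu))^*\,\tau R^0_{\rm N}(\mu).
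\]
Hence $Y_h$ has the limit $Y^0=P(Z^0)$, where $Z^0$ is formed from $E^0$ as $Z_h$ is formed from $E_h$.

Multiply $U_h\zeta_{y,h}Y_hU_h^*$ on the left by the indicator of $\{|z|<T\}$. The resulting operators map weakly convergent sequences to strongly convergent ones, and their limit is compact because $Y^0$ maps into $H^1(\R^n_+)$. So they converge in norm. By \eqref{tail}, the part $|z|\ge T$ has norm at most $Ce^{-cT}$, and the same is then true for the limit. It follows that
\[
U_h\zeta_{y,h}Y_hU_h^*\to\zeta(y)1_Q(z')Y^0\qquad\text{in operator norm}.
\]
Each singular value converges, and by \eqref{dominant} so does the Hilbert--Schmidt norm.

\emph{Step 4. The half-space.}
Write $\tilde a(\xi,\xi_n)\cdot(\xi,\xi_n)=\tilde a_{nn}(\xi_n+\theta(\xi))^2+q(\xi)$ with $\theta$ linear. Then $\det q=\det\tilde a/\tilde a_{nn}$. Apply the Fourier transform in $z'$, remove $\theta(\xi)$ by a gauge transformation, and substitute $z_n=\tilde a_{nn}^{1/2}t$. The resolvents $R^0_{\rm N}(\mu)$ and $R^0_{\rm D}(\mu)$ become the operators on the half-line with kernels
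\[
\frac1{2\varkappa}\bigl(e^{-\varkappa|s-t|}\pm e^{-\varkappa(s+t)}\bigr),\qquad\varkappa^2=\mu+q(\xi).
\]
The boundary weight $bJ$ becomes $bJ\tilde a_{nn}^{-1/2}=b_0$. In both cases the fibre of $E^0(\mu)$ is therefore $b_0(y)H_{1,r}(\mu+q(\xi))$. The fibre of $Z^0$ is $Z(y,\xi)$ with $|\xi|^2$ replaced by $q(\xi)$. Plancherel's theorem and a linear change of $\xi$ give
\[
\|1_Q(z')Y^0\|^2_{\rm HS}=(2\pi)^{-d}J\Bigl(\frac{a_0\nu\cdot\nu}{\det a_0}\Bigr)^{1/2}\int_{\R^d}\|P(Z(y,\xi))\|^2_{\rm HS}\,d\xi.
\]
By \eqref{dominant} we may pass to the limit in \eqref{average}. Since $J\,dy'=d\sigma$, summation over the charts proves \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
By \eqref{lambda} and the Ky Fan inequalities it suffices to prove (i) for $D$. First assume that $b$ is bounded in case (R).

The function $f(x)=x^{-m}-(x+h^{-2})^{-m}$ satisfies $|f|_{m+1}\le Ch^{-2}$, and $h^{-\alpha}D-X_h=h^{-\alpha}(f(A_1)-f(A_2))$. Proposition~\ref{abstract}\,(ii) gives
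\[
h^dN(s,h^{-\alpha}D-X_h)\le Cs^{-p'},\qquad p'=\frac d{\alpha+2}<p.
\]
Fix $s>0$ and $0<\eta<\frac12$, and let $\eps=sh^\alpha$, so that $\eps^p=s^ph^d$. By \eqref{kyfan} and Proposition~\ref{semi}, all limit points of $\eps^pN_\pm(\eps,D)$ as $h\to0$ lie in the interval
\begin{equation}\label{interval}
\bigl[\,s^p\cM_\pm((1+2\eta)s)-C_\eta s^{p-p'},\ s^p\cM_\pm((1-2\eta)s)+C_\eta s^{p-p'}\bigr].
\end{equation}
Let $\lambda_k^\pm(y)$ be the positive eigenvalues of $\pm b_0(y)H_{m,r}$. Integration in $\xi$ gives
\[
s^p\cM_\pm(s)=\frac{\omega_d}{(2\pi)^d}\int_\dO\sum_k\bigl(\lambda_k^\pm(y)^{2/\alpha}-s^{2/\alpha}\bigr)_+^{d/2}\Bigl(\frac{a_0\nu\cdot\nu}{\det a_0}\Bigr)^{1/2}d\sigma,
\]
which increases to $\cC_\pm$ as $s\to0$. Letting $s\to0$ and then $\eta\to0$ proves (i). The limit is finite by Theorem~\ref{upper}.

For general $b\in\cX$, let $b_j$ be its truncations, so that $b_j\to b$ in $\cX$. By \eqref{cwikel} the operators $A_{[B_2+b_j]}$ satisfy \eqref{coercive} with a common shift and a common constant. Proposition~\ref{abstract}\,(ii), \eqref{Wh} and \eqref{cwikel} give
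\[
\|A_{[B_1]}^{-m}-A_{[B_2+b_j]}^{-m}\|_{(\alpha)}\le C\|b-b_j\|_\cX\to0.
\]
The constants $\cC_\pm$ for $b_j$ converge monotonically to those for $b$. The assertion follows from \eqref{kyfan} and Theorem~\ref{upper}.
\end{proof}

\begin{rem}
Let $\Sigma\subset\dO$ be closed, and let $A_\Sigma$ correspond to $\fa$ on $\{u\in H^1(\Omega):\tau u=0\text{ a.e.\ on }\Sigma\}$. Theorem~\ref{weyl} holds for the pair $A_\Sigma,\AD$ with $r=0$ and $b_0=1_{\dO\setminus\Sigma}$. To see this, use $A_\Sigma$ in place of $\AN$ in Proposition~\ref{semi}. Lemma~\ref{weights}\,(i) holds for $A_\Sigma$ as it does for $\AN$. In Step~3 its resolvent has the limit $R^0_{\rm N}(\mu)$ at points outside $\Sigma$, and $R^0_{\rm D}(\mu)$ at density points of $\Sigma$. For $m=1$, smooth $\Omega$ and $\Sigma$, and $\mathcal L=-\Delta+V$, this asymptotic formula is due to Grubb \cite{G11b}.
\end{rem}

Finally, we show that the hypothesis \eqref{bv} cannot be omitted. Thus for general measurable coefficients the two-sided bound of Theorem~\ref{lower} cannot be improved to a Weyl law.

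\begin{thm}\label{fail}
Let $a(x)=\vartheta(\dist(x,\dO))I$, where $\vartheta(s)=2+\sin\log\log(e+1/s)$. In case {\rm(R)} assume that $b$ is bounded and not zero. Then, in both cases {\rm(R)} and {\rm(D)}, the sequence $k\,s_k(D_m(\lambda))^p$ has no limit, for any $m>0$ and $\lambda\in\rho(A_1)\cap\rho(A_2)$.
\end{thm}

\begin{proof}
For each $s>0$ we have $\vartheta(hs)-\vartheta(h)\to0$ as $h\to0$. Let $c\in\{1,3\}$ and choose a sequence $h\to0$ with $\vartheta(h)=c$. By dominated convergence, \eqref{bv} holds along this sequence with $a_0=cI$. The corresponding value of $\cC_++\cC_-$ is $c^{-(d+rp)/2}\cC$, where $\cC>0$ does not depend on $c$.

The inclusion in \eqref{interval} holds along the sequence, for both signs and each fixed $s$. Adding the two signs and letting $s\to0$ and $\eta\to0$, we obtain
\[
\liminf_{\eps\to0}\eps^pN(\eps,D)\le3^{-(d+rp)/2}\cC<\cC\le\limsup_{\eps\to0}\eps^pN(\eps,D).
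\]
Here $\cC<\infty$ by Theorem~\ref{upper}. In view of \eqref{lambda} the proof is complete.
\end{proof}

\end{document}
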